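# Ergodicity of the stochastic quasi-geostrophic equation with critical and supercritical dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical surface quasi-geostrophic equation on $\mathbb T^2$, forced by white-in-time noise on as few as four real Fourier modes, has a unique invariant measure for every value of the viscosity. Every Leray solution with $L^2$ data converges to this measure in law, faster than any power of time. The main analytic tool is a pathwise smoothing estimate whose growth is slow enough to be integrated against Gaussian tails. For nondegenerate noise we prove exponential mixing in total variation for every power of the dissipation. In the supercritical range this holds for every Markov selection of Leray solutions.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ consider
$$d\theta+\big(A\theta+B(\theta,\theta)\big)dt=dW,\qquad A=\kappa\Lambda^{2\alpha},\quad B(f,g)=\mathcal Rf\cdot\nabla g. \tag{1}$$
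Here $\Lambda=(-\Delta)^{1/2}$, $\mathcal R=\nabla^\perp\Lambda^{-1}$, $\kappa>0$ and $0<\alpha<1$. The case $\alpha=\frac12$, which comes from geophysics, is critical.

### Previous results

Röckner, Zhu and Zhu [1,2] proved exponential ergodicity for $\alpha>\frac23$ and nondegenerate noise. For $\alpha>\frac12$ they proved unique ergodicity and polynomial mixing when sufficiently many modes are forced [2]. For $\alpha\le\frac12$ they constructed martingale solutions and Markov selections. To my knowledge, unique ergodicity for $\alpha\le\frac12$ has remained open, even for nondegenerate noise. For very rough noise and solutions below the energy class, stationary solutions are not unique [20].

The deterministic critical equation is globally regular [3,4,5] and has a global attractor [6,8]. Hairer and Mattingly [9] proved unique ergodicity of the 2D Navier–Stokes equations with four forced modes. Constantin, Glatt-Holtz and Vicol [10] treated the fractionally dissipated Euler equations with sufficiently many forced modes. In both of these models the velocity is one derivative smoother than in (1).

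### Setting

Let $H$ be the space of mean-zero $L^2$ functions, with norm $\|\cdot\|$. Let $H^s$ be the mean-zero Sobolev space with norm $\|f\|_s=\|\Lambda^sf\|$, and let $P_N$ project onto frequencies $|k|\le N$.

Throughout, $W$ is a Wiener process with values in $H^8$. Its covariance in $H$ is $Q$, and $H_Q=Q^{1/2}H$ carries the Cameron–Martin norm $|\cdot|_Q$. We use two conditions on the noise.

* **(H)** There is a finite symmetric set $Z\subset\mathbb Z^2\setminus\{0\}$, generating the group $\mathbb Z^2$ and containing two vectors of different lengths, such that
$$H_Z:=\operatorname{span}\{\cos k\cdot x,\ \sin k\cdot x:k\in Z\}\subset H_Q .$$
* **(N)** For some $\nu\in(0,2\alpha)$ and all $N\geq1$, $f\in H$, we have $P_Nf\in H_Q$ and $|P_Nf|_Q\le Ce^{CN^\nu}\|f\|$.

For example, (H) holds for
$$W=\beta_1\cos x_1+\beta_2\sin x_1+\beta_3\cos(x_1+x_2)+\beta_4\sin(x_1+x_2),$$
with independent Brownian motions $\beta_i$. Condition (N) holds for $Q^{1/2}=\Lambda^{-s}$ with any $s>9$.

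Let $w$ be a continuous $H^8$-valued path with $w(0)=0$. A *Leray path driven by $w$* is a weakly continuous $H$-valued function $\theta\in L^2_{loc}H^\alpha$ with the following two properties. First,
$$\theta(t)+\int_0^t\big(A\theta+B(\theta,\theta)\big)=\theta(0)+w(t)\quad\text{in }H^{-3}.$$
Second, the function
$$\mathcal E(t)=\tfrac12\|\theta(t)-w(t)\|^2+\int_0^t\big(\langle A\theta,\theta-w\rangle+\langle B(\theta,w),\theta\rangle\big)$$
satisfies $\mathcal E(t)\le\mathcal E(s)$ for all $t\ge s$, both for $s=0$ and for almost every $s$. We call such $s$ *restart times*. The path is *regular* if it lies in $L^\infty_{loc}H^3$.

A *Leray solution* is a process, adapted to a filtration for which $W$ is a Wiener process, that is almost surely a Leray path driven by $W$.

A *Markov family* is a measurable family $(\mathbf P_f)_{f\in H}$ of laws of Leray solutions with $\theta(0)=f$ that has the almost sure Markov property of [14,15]. This means that for each $f$ and almost every $s$, the conditional law of $\theta(s+\cdot)$ given the past is $\mathbf P_{\theta(s)}$. We write $\mathcal P_t(f,\cdot)$ for the law of $\theta(t)$ under $\mathbf P_f$.

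### Results

**Theorem 1.** *Let $\frac12\le\alpha<1$, $\kappa>0$ and $1<b<2$.*

*(a) For each $f\in H^3$ there is a pathwise unique Leray solution starting from $f$, and it is regular. The resulting Markov process has an invariant probability measure $\mu$ with*
$$\mu(\|f\|_m>s)\le Ce^{-(\log s)^b},\qquad s\ge1,$$
*for every $m\ge5$ such that $W$ takes values in $H^{m+3}$.*

*(b) Assume (H). Any two Leray solutions with data $f,g\in H$ can be realized on one probability space, together with a random time $\tau$, so that*
$$\|\theta^1(t)-\theta^2(t)\|\le e^{-(t-\tau)}\quad(t\ge\tau),$$
$$\mathbb P(\tau>t)\le C(1+\|f\|^2+\|g\|^2)e^{-(\log t)^b}\quad(t\ge1).$$
*Consequently, for every Leray solution with datum $f\in H$ and every bounded Lipschitz $\phi:H\to\mathbb R$,*
$$\Big|\mathbb E\phi(\theta(t))-\int\phi\,d\mu\Big|\le C(\|\phi\|_\infty+\operatorname{Lip}\phi)(1+\|f\|^2)e^{-(\log t)^b},\qquad t\geq1. \tag{2}$$
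*In particular, $\mu$ is the unique invariant measure, and it is the one-time law of every stationary Leray solution.*

**Theorem 2.** *Let $0<\alpha<1$ and $\kappa>0$. Markov families exist. Under (N), every Markov family has exactly one invariant probability measure $\mu$, and*
$$\|\mathcal P_t(f,\cdot)-\mu\|_{TV}\le C(1+\|f\|^2)e^{-ct},\qquad f\in H,\ t\ge0 .$$

Theorem 1 is the analogue of the Hairer–Mattingly theorem for critical SQG. Its condition on the noise does not depend on $\kappa$ or on the amplitude of the noise. Theorem 2 removes the restriction $\alpha>\frac23$ of [1,2] altogether.

These results have limits. The noise is additive and smoother in space than in [1,2]. I do not obtain an exponential rate under (H). For $\alpha<\frac12$, I prove neither regularity nor uniqueness of solutions, and $\mu$ may depend on the Markov family.

### Method and credits

Nearby solutions separate at rate at most $\|\nabla\theta\|_{L^\infty}$, so we need this quantity to be integrable. The critical bound of [3] is doubly exponential in $\|\theta\|_{L^\infty}$ and gives no moments. Proposition 5 gives instead the bound $\exp(CR^{1+3/p})$. Here $R$ controls only an $L^p$ norm of the solution and the size of the noise path, so $R$ has Gaussian tails. The proof combines the nonlinear maximum principle of [5,6] with time-dependent moduli of continuity as in [7,8].

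The coupling in Section 5 cancels a compact derivative by finite-dimensional shifts of the noise. Kuksin, Nersesyan and Shirikyan [11] used this scheme for bounded noise. Liu, Lu and Shi [12] developed it for Brownian noise, and obtained all polynomial rates from moments of the logarithmic amplification. The version proved here needs regularity of only one trajectory, which is why it applies to all Leray solutions. Lemma 8 adapts an idea of Mattingly and Pardoux [13].

Theorem 2 uses coupling by change of measure [19] on a growing range of frequencies, in the spirit of Lebeau and Robbiano [18].

## 2. Basic estimates

In this section $0<\alpha<1$. Let $X=\{w\in C([0,1];H^8):w(0)=0\}$, with supremum norm $|w|_X$, and let $\gamma$ be the law of $W$ on $X$. Every ball centered at $0$ has positive $\gamma$-measure. Total variation distance is normalized to be at most $1$.

Replacing $w$ by $w-w(s)$ changes $\mathcal E$ by a constant, as one sees by testing the equation with $w(s)$. Hence a Leray path shifted to a restart time is a Leray path, and Leray paths can be concatenated. Differential inequalities for Leray paths are meant in integrated form, starting from a restart time. Gronwall's lemma applies to them in this form.

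The standard energy method applied to $v=\theta-w$ gives local solutions for data in $H^m$, $m\ge3$, with
$$\tfrac d{dt}\|v\|_m\le C(\|v\|_m+\|w\|_{m+3})^2+C\|w\|_{m+3}. \tag{3}$$
They continue as long as $\|v\|_m$ stays bounded. For regular paths $z,z'$ driven by $w,w'$, the $L^2$ estimate for $(z-w)-(z'-w')$ gives
$$\sup_{[0,T]}\|z-z'\|\le C\Big(\|z(0)-z'(0)\|+\sup_{[0,T]}\|w-w'\|_8\Big), \tag{4}$$
where $C$ depends on $T$ and on the $H^3$ bounds of $z,z'$.

**Lemma 3.**

*(i) Let $z$ be a regular path driven by $w$. Let $\theta$ be a Leray path driven by $w+\int_0^\cdot h$, with $h\in L^1_{loc}H^8$. Then $\rho=\theta-z$ satisfies*
$$\tfrac12\tfrac d{dt}\|\rho\|^2+\kappa\|\rho\|_\alpha^2\le\|\nabla z\|_{L^\infty}\|\rho\|^2+\langle h,\rho\rangle. \tag{5}$$
*In particular, for restart times $s$ and all $t\geq s$,*
$$\|\rho(t)\|\le\exp\Big(\int_s^t\|\nabla z\|_{L^\infty}\Big)\Big(\|\rho(s)\|+\int_s^t\|h\|\Big). \tag{6}$$

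*(ii) Every Leray solution with datum $f$ satisfies $\mathbb E\|\theta(t)\|^2\le e^{-2\kappa t}\|f\|^2+C$.*

*(iii) If $|w|_X\le\delta$ and $\delta$ is small, every Leray path driven by $w$ satisfies $\|\theta(1)\|\le e^{-\kappa/2}\|\theta(0)\|+C\delta$.*

*Proof.* (i) Put $\tilde w=w+\int_0^\cdot h$, $v=\theta-\tilde w$ and $\zeta=z-\tilde w$. Expand $\|\rho\|^2=\|v\|^2-2\langle v,\zeta\rangle+\|\zeta\|^2$. Use the energy inequality for the first term. The other two can be differentiated using the equations, since $\zeta\in L^\infty H^3$ and $\partial_t\zeta\in L^1H^1$. The sum is
$$\tfrac12\tfrac d{dt}\|\rho\|^2\le-\langle A\rho,\rho\rangle-\langle B(\rho,z),\rho\rangle+\langle h,\rho\rangle .$$
Since $\|\mathcal R\rho\|=\|\rho\|$, this gives (5).

(ii) Itô's formula for $\langle\theta-W,W\rangle$ and $\|W\|^2$ shows that
$$\mathcal E(t)=\tfrac12\|\theta(t)\|^2+\kappa\int_0^t\|\theta\|_\alpha^2-\int_0^t\langle\theta,dW\rangle-\tfrac t2\operatorname{Tr}Q .$$
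Use the integrating factor $e^{2\kappa t}$, localize, and take expectations.

(iii) For $v=\theta-w$ and small $\delta$, the energy inequality gives $\frac d{dt}\|v\|^2\le-\kappa\|v\|^2+C\delta^2$. ∎

## 3. A pathwise smoothing estimate

In Sections 3–6 we assume $\frac12\le\alpha<1$. Identify $\mathbb T^2$ with $[-\pi,\pi]^2$. We use the standard representations
$$\Lambda^{2\alpha}g(x)=\mathrm{p.v.}\!\int k_\alpha(y)\big(g(x)-g(x+y)\big)dy,\qquad \mathcal Rg(x)=\mathrm{p.v.}\!\int k(y)g(x+y)\,dy.$$
The kernels are periodic, $k_\alpha(y)\asymp|y|^{-2-2\alpha}$, and $k$ is odd with $|k|\le C|y|^{-2}$ and $|\nabla k|\le C|y|^{-3}$. Write $\delta_hv=v(\cdot+h)-v$, and let $[v]_\beta$ be the Hölder seminorm.

**Lemma 4.** *Let $g\in C^2$ have mean zero and attain its maximum at $x$. Put $D=\Lambda g(x)\ge0$ and $Y=g(x)+|\mathcal Rg(x)|$. Then $Ag(x)\ge c_0D$, and for every $r>0$:*

*(a) $Y\le CrD+C_pr^{-2/p}\|g\|_{L^p}$ for $2\le p<\infty$;*

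*(b) $Y\le CrD+C|h|r^{-1}\|v\|_{L^\infty}$ if $g=\delta_hv$;*

*(c) $Y\le CrD+Cr^{\beta-1}[v]_\beta$ if $g=\partial_ev$, $|e|=1$ and $0<\beta\le\frac12$.*

*The constants do not depend on $\beta$.*

*Proof.* The function $G(y)=g(x)-g(x+y)$ is nonnegative, and $D\asymp\int G|y|^{-3}$. Since $2\alpha\ge1$, we get $Ag(x)\ge c_0D$.

The average of $G$ is $g(x)$, and $\mathcal Rg(x)=-\int kG$. So $Y\le CD$, which settles the case $r\ge1$.

For $r<1$, take a smooth radial cutoff $\chi_r$ at scale $r$, supported in $B_r$ and equal to $1$ on $B_{r/2}$. Put $\varphi_r=\chi_r/\int\chi_r$. Then
$$g(x)=\int\varphi_rG+\int\varphi_r\,g(x+\cdot),\qquad\mathcal Rg(x)=-\int\chi_rkG+\int(1-\chi_r)k\,g(x+\cdot).$$
In each formula the first integral is bounded by $CrD$. The second has the form $\int a\,g(x+\cdot)$, with $|a|\le C(r+|y|)^{-2}$ and $|\nabla a|\le C(r+|y|)^{-3}$.

Hölder's inequality gives (a). The bound $\|\delta_{-h}a\|_{L^1}\le C|h|/r$ gives (b). For (c), integrate by parts to obtain $-\int\partial_ea(y)\,(v(x+y)-v(x))\,dy$. ∎

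**Proposition 5.** *Let $m\ge5$ and $4\le p<\infty$. Let $\theta\in L^\infty_{loc}([0,T);H^m)$ be a path driven by $w$, and put $v=\theta-w$. Suppose that $R\ge4$ and*
$$\|v(t)\|_{L^p}+\|w(t)\|_{m+3}\le R\qquad(0\le t<T).$$
*Then, with $C=C(\alpha,\kappa,m,p)$,*
$$\|\theta(t)\|_m\le\exp(CR^{1+3/p})\qquad(4/R\le t<T).$$

*Proof.* With $u=\mathcal Rv+\mathcal Rw$, the equation is
$$\partial_tv+u\cdot\nabla v+Av=F:=-u\cdot\nabla w-Aw. \tag{7}$$
Interpolation gives $v\in C_tC^3_x\cap C^1_tC^1_x$, which justifies the pointwise calculations below. The norms $\|w\|_{C^2}$, $\|\mathcal Rw\|_{C^1}$ and $\|Aw\|_{C^1}$ are at most $CR$. Each of the four steps uses a time interval of length $1/R$.

**Step 1: the supremum norm.** Let $g=\pm v$ attain the value $M_0(t)=\|v(t)\|_{L^\infty}$ at $x$. For almost every $t$,
$$M_0'\le-c_0D+CR|\mathcal Rg(x)|+CR^2\le-\tfrac{c_0}2D+CR^{2+2/p}.$$
The second inequality is Lemma 4(a) with $r$ a small multiple of $1/R$.

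Apply Lemma 4(a) again, now choosing $r$ so that $C_pr^{-2/p}R=M_0/2$. This gives $D\ge cM_0(M_0/R)^{p/2}$. Hence $y=M_0/R^{1+2/p}$ satisfies $y'\le R(C-cy^{1+p/2})$. Whatever its initial value,
$$\|v(t)\|_{L^\infty}\le M:=C_1R^{1+2/p}\qquad(t\ge1/R).$$
We take $C_1\ge1$, so that $M\ge R$.

**Step 2: a Hölder norm.** Set $\beta=c_1/M$ and $\ell=c_2/R$, where $c_1,c_2\in(0,1)$ will be chosen small. The constants $C,c$ in the contradiction argument below do not depend on $c_1,c_2$. For $\eta>0$ and $t\ge1/R$, put
$$\omega(t,h)=2M\Big(\eta+(2-Rt)_+^2+(|h|/\ell)^\beta\Big).$$
We claim that $\delta_hv(t,x)<\omega(t,h)$ for all $t\ge1/R$, $x\in\mathbb T^2$ and $h\in\mathbb R^2$.

The claim holds at $t=1/R$. If it fails later, there is a first time $t$ at which equality holds for some $x,h$, and necessarily $0<|h|<\ell$. The function $g=\delta_hv(t,\cdot)$ has its maximum at $x$, and
$$\nabla v(x+h)=\nabla v(x)=\nabla_h\omega,\qquad|\nabla_h\omega|\le\frac{\beta g(x)}{|h|},\qquad\partial_tg(x)\ge-4MR.$$
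Subtracting (7) at the points $x+h$ and $x$ gives
$$c_0D\le4MR+|\delta_hu(x)|\frac{\beta g(x)}{|h|}+|\delta_hF(x)|. \tag{8}$$
Optimizing $r$ in Lemma 4(b) gives
$$Y^2\le CM|h|D. \tag{9}$$
Since $|\delta_hu(x)|\le Y+CR|h|$, the middle term on the right of (8) is at most $Cc_1D+CRM$.

To estimate $\delta_hF$ we need a bound on $\mathcal Rv(x)$, which $M$ alone does not control. We use the touching configuration. By concavity, $\omega(t,h\pm y)-\omega(t,h)\le M|y|/|h|$. Therefore
$$v(x+h+y)-v(x+h)\le\frac{M|y|}{|h|},\qquad v(x+y)-v(x)\ge-\frac{M|y|}{|h|}.$$
The second increment equals the first plus $g(x)-g(x+y)$. It follows that
$$|v(x+y)-v(x)|\le g(x)-g(x+y)+\frac{M|y|}{|h|}.$$
Integrating against $|k|$ yields $|\mathcal Rv(x)|\le CD+CM/|h|$. Together with (9) and $R|h|\le c_2$, this gives
$$\begin{aligned}|\delta_hF(x)|&\le CR|\delta_hu(x)|+CR|h|\,(|u(x)|+1)\\&\le CR(M|h|D)^{1/2}+Cc_2D+CRM\\&\le\big(\tfrac{c_0}4+Cc_2\big)D+CRM.\end{aligned}$$
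For small $c_1,c_2$, inequality (8) thus implies $D\le CRM$.

On the other hand, $g(x)\ge2M(|h|/\ell)^\beta\ge2M(|h|/\ell)^{1/2}$. So (9) implies $D\ge cM/\ell=cRM/c_2$. This is a contradiction for small $c_2$, and the claim follows.

Fix $c_1,c_2$ and let $\eta\to0$. Since $M\ge R$, we have $\ell^{-\beta}\le C$. Hence
$$[v(t)]_\beta\le CM\qquad(t\ge2/R).$$

**Step 3: the gradient.** Let $G(t)=\|\nabla v(t)\|_{L^\infty}=\partial_ev(t,x)$ with $|e|=1$, and take $g=\partial_ev$, so that $Y\ge G$. At $x$,
$$\partial_tg=-Ag-\partial_eu\cdot\nabla(v+w)-u\cdot\nabla\partial_ew-A\partial_ew.$$
Since $\|u\|_{L^\infty}\le C(G+R)$, we obtain $G'\le-c_0D+CY^2$ whenever $G\ge R$.

Use Lemma 4(c) with $[v]_\beta\le CM$, and choose $r$ so that the resulting last term equals $Y/2$. For $Y\ge CM$ this gives
$$D\ge cY\Big(\frac Y{CM}\Big)^{1/(1-\beta)}\ge\frac{Y^{2+\beta}}{CM^2}.$$
Hence $G'\le-G^2$ whenever $G\ge G_*:=(C_2M^2)^{1/\beta}$, for a large constant $C_2$. Since $G_*\ge R$, we conclude that
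$$G(t)\le G_*\le\exp(CM\log M)\le\exp(CR^{1+3/p})\qquad(t\ge3/R).$$

**Step 4: Sobolev norms.** The Kato–Ponce commutator inequality (see [2, Lemma 2.3]) and the embedding $H^{1/2}\subset L^4$ give
$$\begin{aligned}\|[\Lambda^m,u\cdot\nabla]v\|&\le C\big(\|\nabla u\|_{L^4}\|\Lambda^mv\|_{L^4}+\|\Lambda^mu\|_{L^4}\|\nabla v\|_{L^4}\big)\\&\le CG_*(\|v\|_{m+1/2}+R).\end{aligned}$$
Also $\|F\|_m\le CR(\|v\|_m+R)$. So $y=\|v\|_m^2$ satisfies
$$y'+\kappa\|v\|_{m+1/2}^2\le CG_*^2(y+R^2).$$
By interpolation, $\|v\|_{m+1/2}^2\ge cR^{-1/m}y^{1+1/(2m)}$. This term dominates once $y$ exceeds a fixed power of $CG_*$. Therefore $y\le(CG_*)^C$ for $t\ge4/R$. ∎

**Corollary 6.** *For every $f\in H^3$ and every driving path $w$ there is a unique Leray path starting from $f$, and it is regular. Its norms in $L^\infty(0,T;H^3)$ and in $L^\infty(t_0,T;H^5)$, $t_0>0$, are bounded when $\|f\|_3+\sup_{[0,T]}\|w\|_8$ is bounded.*

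*Proof.* First let $f\in H^5$. By (7),
$$\tfrac d{dt}\|v\|_{L^4}\le\|F\|_{L^4}\le C\|w\|_8\big(1+\|w\|_8+\|v\|_{L^4}\big).$$
So the hypothesis of Proposition 5 holds on bounded intervals of existence. Increasing $R$ so that $4/R\le t_0$, we get an $H^5$ bound for $t\ge t_0$. The solution is therefore global.

Estimate (3) with $m=3$ covers a short initial interval. All these bounds depend on $f$ only through $\|f\|_3$, so (4) allows us to pass to $f\in H^3$ by approximation. Uniqueness follows from (6). ∎

## 4. The solution started from rest

Let $z$ be the solution with $z(0)=0$. Fix $m\ge5$ such that $W$ takes values in $H^{m+3}$, and set
$$Y_j=1+\sup_{[j,j+1]}\|z\|_m.$$
We write $\mathfrak r(s)$ for any function on $[1,\infty)$ that is $O(e^{-(\log s)^b})$ for every $b<2$. This class is preserved by multiplication by powers of $s$, by substitutions $s\mapsto cs^a$ with $a,c>0$, and by tail sums.

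**Proposition 7.** *There is a constant $\bar Y$ such that*
$$\sup_j\mathbb P(Y_j>s)\le\mathfrak r(s),\qquad\mathbb P\Big(\sum_{j<n}Y_j>\bar Yn\Big)\le\mathfrak r(n).$$

*Proof.* Let $p\ge4$ be even. The kernel $k_\alpha$ is bounded below and $z$ has mean zero, so
$$\int z^{p-1}Az\ge c\iint\big(z(x)-z(y)\big)\big(z(x)^{p-1}-z(y)^{p-1}\big)\,dx\,dy\ge c\|z\|_{L^p}^p.$$
Apply Itô's formula to $\|z\|^p_{L^p}$, and then to its concave function $U=(1+\|z\|_{L^p}^p)^{2/p}$. This gives
$$dU\le(C-cU)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le CU\,dt,$$
with a continuous local martingale $\mathcal M$.

Put $\mathcal N_t=\int_j^te^{c(s-j)/2}d\mathcal M_s$. For a small $a>0$ and $t\in[j,j+1]$,
$$e^{c(t-j)/2}U(t)\le U(j)+C+\mathcal N_t-a\langle\mathcal N\rangle_t.$$
Define
$$\zeta_j=1+C+\sup_{[j,j+1]}(\mathcal N-a\langle\mathcal N\rangle)+\sup_{[j,j+1]}\|W-W(j)\|_{m+3}^2 .$$
This variable is $\mathcal F_{j+1}$-measurable. The exponential martingale inequality and Fernique's theorem give $\mathbb E[e^{\lambda_0\zeta_j}\mid\mathcal F_j]\le C$ for some $\lambda_0>0$. By Jensen's inequality and successive conditioning,
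$$\mathbb E\exp\Big(\sum_i\lambda_i'\zeta_i\Big)\le\exp\Big(C\sum_i\lambda_i'\Big)\qquad\text{whenever }0\le\lambda_i'\le\lambda_0. \tag{10}$$
With $q=e^{-c/2}$, we have $U(j+1)\le q(U(j)+\zeta_j)$ and $\sup_{[j,j+1]}U\le U(j)+\zeta_j$.

Extend $z$ and $W$ by zero to negative times. Apply Proposition 5 on $[j-1,j+1]$ with $w=W-W(j-1)$. We obtain
$$\log Y_j\le CR_j^{1+3/p},\qquad R_j^2:=C\sum_{i=0}^jq^{j-i}\zeta_i. \tag{11}$$
By (10) there is $\eta>0$ such that, for every finite set $I$ of indices,
$$\mathbb E\exp\Big(\eta\sum_{j\in I}R_j^2\Big)\le C^{|I|}. \tag{12}$$
Taking $I=\{j\}$ gives $\mathbb P(Y_j>s)\le C\exp(-c(\log s)^{2p/(p+3)})$. Since $p$ is arbitrary, the first assertion follows.

Now fix $p=4$. Since $1+3/p<2$, estimates (11) and (12) give $\mathbb E\prod_{j\in I}Y_j\le C_3^{|I|}$. Using $e^s\le1+2s$ on $[0,1]$ and expanding the product, we get
$$\mathbb E\Big[e^{n^{-1/2}\sum_{j<n}Y_j};\ \max_{j<n}Y_j\le\sqrt n\Big]\le\mathbb E\prod_{j<n}\Big(1+\frac{2Y_j}{\sqrt n}\Big)\le e^{2C_3\sqrt n}.$$
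With $\bar Y=2C_3+1$, the second probability is therefore at most $e^{-\sqrt n}+n\,\mathfrak r(\sqrt n)$. ∎

**Proof of Theorem 1(a).** Corollary 6 gives existence, pathwise uniqueness and the Markov property. By (4), the $H^5$ bound and interpolation, the process is Feller on $H^3$. By Proposition 7 the laws of $z(t)$ are tight in $H^3$. The Krylov–Bogolyubov argument gives an invariant measure $\mu$. The tail bound passes to $\mu$ because $\{\|f\|_m>s\}$ is open in $H^3$. ∎

## 5. One step of the coupling

Assume (H). For $f\in H^3$ and $w\in X$, let $z$ now denote the regular path from $f$ driven by $w$. Put
$$L(f,w)=\int_0^1\|\nabla z\|_{L^\infty}dt,\qquad\tilde B(g,g')=B(g,g')+B(g',g),\qquad\mathcal L_t=A+\tilde B(z(t),\cdot).$$
Since $\alpha\ge\frac12$, the operator $\mathcal L_t$ maps $H^\alpha$ to $H^{-\alpha}$. By standard variational theory, the equation
$$\partial_t\xi+\mathcal L_t\xi=h,\qquad\xi(0)=\xi_0\in H,\quad h\in\mathcal U:=L^2(0,1;H_Z), \tag{13}$$
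has a unique solution in $L^\infty H\cap L^2H^\alpha$, and this solution is continuous in $H$. Write $\xi(1)=J\xi_0+\mathcal Ah$. The energy estimate gives $\|J\|\le e^{L(f,w)}$.

**Lemma 8.** *For $\gamma$-almost every $w$ and every $f\in H^3$, the operator $\mathcal A:\mathcal U\to H$ has dense range.*

*Proof.* Fix a rational $t\in[0,1)$. Each variable $\Delta_n=\sqrt n\,(w(t+1/n)-w(t))$ has the law of $W(1)$, whose support in $H^1$ contains $H_Z$. So for every $H^1$-ball $O$ centered in $H_Z$, the event that $\Delta_n\in O$ infinitely often has positive probability. By Blumenthal's zero–one law it has probability one. Thus, almost surely, for every rational $t$, every $e\in H_Z$ is an $H^1$ cluster point of $(\Delta_n)$. Fix such a $w$.

Let $\varphi_1$ be orthogonal to the range of $\mathcal A$. Solve $\partial_t\varphi=\mathcal L_t^*\varphi$ backwards from $\varphi(1)=\varphi_1$. The function $\varphi$ is continuous in $H$ and Lipschitz in $H^{-2}$. Let $\mathcal V$ be the space of mean-zero trigonometric polynomials $g$ with $\langle\varphi(t),g\rangle=0$ for all $t$. Since $\langle\varphi_1,\mathcal Ah\rangle=\int_0^1\langle\varphi,h\rangle$, we have $H_Z\subset\mathcal V$.

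Let $g\in\mathcal V$. Differentiating in time gives $\langle\varphi(t),\mathcal L_tg\rangle=0$ for all $t$. Hence
$$\big\langle\varphi(t),\tilde B(z(t+s)-z(t),g)\big\rangle=-\big\langle\varphi(t+s)-\varphi(t),\mathcal L_{t+s}g\big\rangle=O(s),$$
because $\mathcal L_tg$ is bounded in $H^2$. Since $z-w$ is Lipschitz in $H^1$, it follows that
$$\langle\varphi(t),\tilde B(\Delta_n,g)\rangle=O(n^{-1/2}).$$
Pass to cluster points at rational $t$, and then use continuity in $t$. We conclude that $\tilde B(e,g)\in\mathcal V$ for all $e\in H_Z$.

After complexification,
$$\tilde B(e^{ij\cdot x},e^{ik\cdot x})=-(j^\perp\cdot k)\big(|j|^{-1}-|k|^{-1}\big)e^{i(j+k)\cdot x}.$$
So the set of $k$ with $e^{ik\cdot x}\in\mathcal V$ contains $Z$. It is also closed under $k\mapsto k+j$ whenever $j\in Z$, $j^\perp\cdot k\ne0$ and $|j|\ne|k|$. For $Z$ as in (H), any set with these two properties contains $\mathbb Z^2\setminus\{0\}$, by [9, Proposition 4.4 and Corollary 4.5]. Hence $\varphi_1=0$. ∎

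Let $K$ be a closed ball of $H^3$. We give it the topology of $H$, in which it is compact.

**Lemma 9.** *Let $(f_n,w_n)\to(f,w)$ in $K\times X$, with regular paths $z_n$ and $z$. Let $g_n\in H$ and $h_n\in\mathcal U$ satisfy*
$$0<d_n:=\|g_n-f_n\|\to0,\qquad(g_n-f_n)/d_n\rightharpoonup\xi_0\ \text{ in }H,\qquad h_n\to h\ \text{ in }\mathcal U.$$
*Let $\theta_n$ be any Leray path from $g_n$ driven by $w_n+d_n\int_0^\cdot h_n$. Then*
$$\frac{\theta_n(1)-z_n(1)}{d_n}\to J\xi_0+\mathcal Ah\quad\text{strongly in }H .$$
*Moreover, $L(f_n,w_n)\to L(f,w)$, and $J$ is compact.*

*Proof.* By Corollary 6, (4) and interpolation, $z_n\to z$ in $C([0,1];C^1)$. This gives the convergence of $L$.

By (5), $\xi_n=(\theta_n-z_n)/d_n$ is bounded in $L^\infty H\cap L^2H^\alpha$. It solves
$$\partial_t\xi_n+A\xi_n+\tilde B(z_n,\xi_n)+d_nB(\xi_n,\xi_n)=h_n,$$
and the quadratic term is $O(d_n)$ in $L^\infty H^{-3}$. By the Aubin–Lions lemma and uniqueness for (13), $\xi_n$ converges to the solution $\xi$ of (13) in $L^2H\cap C([0,1];H^{-1})$. In particular, $\xi_n(1)\rightharpoonup\xi(1)$.

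Every subsequence has a further subsequence along which $\xi_n(s)\to\xi(s)$ in $H$ for almost every $s$. Almost every such $s$ is a restart time for all $n$, and then (6) gives
$$\limsup_n\|\xi_n(1)\|\le e^{C(1-s)}\Big(\|\xi(s)\|+\int_s^1\|h\|\Big).$$
Letting $s\to1$ yields $\limsup\|\xi_n(1)\|\le\|\xi(1)\|$, so the convergence is strong.

The same argument, applied directly to (13), shows that $J$ maps weakly convergent sequences to strongly convergent ones. ∎

**Proposition 10.** *Given $K$ and $\varepsilon\in(0,1)$, there are constants $d_0,C_*>0$ and sets $\mathcal G(f)\subset X$, $f\in K$, with $\gamma(\mathcal G(f))\ge\frac34$, such that the following holds. For $f\in H^3$ and $g\in H$ with $d=\|g-f\|\le d_0$, there is a map $\Psi_{f,g}:X\to X$ with these properties.*

*(i) $\|(\Psi_{f,g})_*\gamma-\gamma\|_{TV}\le C_*d$.*

*(ii) Let $z$ be the regular path from $f$ driven by $w$, and let $\theta$ be any Leray path from $g$ driven by $\Psi_{f,g}(w)$. Then*
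$$\sup_{[0,1]}\|\theta-z\|\le C_*e^{L(f,w)}d,\qquad\|\theta(1)-z(1)\|\le\mathfrak m(f,w)\,d,$$
*where*
$$\mathfrak m(f,w)=\begin{cases}\varepsilon&\text{if }f\in K\text{ and }w\in\mathcal G(f),\\2e^{L(f,w)}&\text{otherwise.}\end{cases}$$

*All these objects are jointly Borel.*

*Proof.* For $f\notin K$ take $\Psi_{f,g}=\mathrm{id}$ and use (6).

*A local control.* Fix $f_0\in K$, and fix $w_0$ in the full-measure set of Lemma 8. Since $J$ is compact and $\mathcal A$ has dense range, there is a bounded finite-rank operator $\mathcal T:H\to\mathcal U$ with $\|J+\mathcal A\mathcal T\|\le\varepsilon/2$. Then
$$\|J+s\mathcal A\mathcal T\|\le(1-s)e^{L(f_0,w_0)}+\varepsilon/2\qquad(0\le s\le1). \tag{14}$$
We claim that there is $r>0$ with the following property. Suppose that $f\in K$, that $\|f-f_0\|$, $|w-w_0|_X$ and $\|g-f\|$ are less than $r$, and that $s\in[0,1]$. Then every Leray path from $g$ driven by $w+s\int_0^\cdot\mathcal T(g-f)$ satisfies
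$$\|\theta(1)-z(1)\|\le\big((1-s)e^{L(f,w)}+\varepsilon\big)\|g-f\|. \tag{15}$$
Otherwise take counterexamples with $r\to0$. By (6) they have $g_n\ne f_n$. Along a subsequence, $s_n$ converges and $(g_n-f_n)/\|g_n-f_n\|$ converges weakly. The images of these unit vectors under $\mathcal T$ converge strongly. Lemma 9 then contradicts (14).

*Patching.* Keep $f_0$ fixed. Since $X$ is separable, finitely many of these balls $O_i\subset X$, with radii $r_i$ and operators $\mathcal T_i$, cover a set of measure greater than $\frac34$. By inner regularity there are disjoint compact sets $\mathcal G_i\subset O_i$ whose union $\mathcal G$ has measure at least $\frac34$.

Choose Lipschitz functions $\chi_i:X\to[0,1]$ with disjoint supports, such that $\chi_i=1$ on $\mathcal G_i$ and $\operatorname{supp}\chi_i\subset O_i$. Define
$$\Psi_{f,g}(w)=w+\sum_i\chi_i(w)\eta_i,\qquad\eta_i=\int_0^\cdot\mathcal T_i(g-f).$$
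By (6) and (15), property (ii) holds with $\mathcal G(f)=\mathcal G$ whenever $f\in K$ and both $\|f-f_0\|$ and $d$ are less than $\min_i r_i$. Cover $K$ by finitely many such neighborhoods of points $f_0$, and assign each $f$ to the first one containing it.

*The cost.* Since the supports are disjoint, every bounded Borel $\phi$ satisfies
$$\phi(\Psi_{f,g}(w))-\phi(w)=\sum_i\big[\phi(w+\chi_i(w)\eta_i)-\phi(w)\big].$$
So it suffices to treat one $i$. Write $\eta_i=a\eta$, where $\eta$ is a unit Cameron–Martin vector of $\gamma$ and $0\le a\le Cd$. Under $\gamma$ we have $w=w^\perp+t\eta$, with $t$ standard normal and independent of $w^\perp$.

For fixed $w^\perp$, the shift acts by $\psi(t)=t+a\chi_i(w^\perp+t\eta)$. For small $d_0$ we have $|\psi(t)-t|+|\psi'(t)-1|\le Cd\le\frac12$ almost everywhere. Let $\mathfrak n$ be the normal density. By a change of variables, the total variation distance on this line is at most
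$$\int|\mathfrak n(t)-\mathfrak n(\psi(t))\psi'(t)|\,dt\le Cd.$$
Integrating over $w^\perp$ proves (i). ∎

## 6. Proof of Theorem 1(b)

By Fubini's theorem there is $s\in(0,1)$ such that all the times $s+n$, $n\geq0$, are almost surely restart times for both solutions. Run the solutions independently up to time $s$, and relabel $s$ as $0$. By Lemma 3(ii), this affects only the constants.

We generate the solutions one unit interval at a time. Given the joint past, we draw noise increments $w_n^1,w_n^2\in X$, each with conditional law $\gamma$. We then draw $\theta^i|_{[n,n+1]}$ from its original conditional law given its own history and $w_n^i$. Any such procedure preserves the law of each solution. No Markov property is needed.

Put $V_n=1+\|\theta^1(n)\|^2+\|\theta^2(n)\|^2$. By Lemma 3(ii), with $q=e^{-2\kappa}$,
$$\mathbb E[V_{n+k}\mid\text{past up to }n]\le q^kV_n+C_4. \tag{16}$$

**Step 1: contraction along the solution from rest.** Let $z$ start from $0$ and have noise increments $w_j$. Use Proposition 7 with $m=5$, and note that $L_j:=L(z(j),w_j)\le C_0Y_j$. Apply Proposition 10 with
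$$K=\{\|f\|_3\le2\bar Y\},\qquad\varepsilon\ \text{ so small that }\ 2e^{C_0\bar Y}\varepsilon^{1/8}\le e^{-1}.$$
Define
$$\Pi_n=\prod_{j<n}\mathfrak m(z(j),w_j),\qquad\Gamma_n=2e^{L_{n-1}}\Pi_{n-1}\ge\Pi_n.$$

Set $\mathcal G(f)=X$ for $f\notin K$. Each event $\{w_j\in\mathcal G(z(j))\}$ has conditional probability at least $\frac34$. By Azuma's inequality, at least $5n/8$ of the first $n$ of them occur, except with probability $e^{-cn}$.

If in addition $\sum_{j<n}Y_j\le\bar Yn$, then $z(j)\notin K$ for at most $n/2$ indices $j<n$. So at least $n/8$ factors of $\Pi_n$ equal $\varepsilon$, and
$$\Gamma_n\le2^ne^{C_0\bar Yn}\varepsilon^{n/8-1}\le\varepsilon^{-1}e^{-n}.$$
Thus $\mathbb P(\Gamma_n>\varepsilon^{-1}e^{-n})\le\mathfrak r(n)$. By the Borel–Cantelli lemma we can fix $D_0\ge\varepsilon^{-1}$ with
$$\mathbb P(\Gamma_n>D_0e^{-n}\text{ for some }n\ge1)\le\tfrac14 .$$
Finally, fix $d>0$ with $D_0d\le d_0$ and $C_*D_0d\le\frac1{16}$.

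**Step 2: an attempt.** Suppose that both solutions have norm at most $d$ at some integer time, which we call $0$. Start a fresh copy of $z$.

At step $n$, draw $w_n$ with law $\gamma$. Then draw each $w_n^i$ so that it is maximally coupled with $\Psi_{z(n),\theta^i(n)}(w_n)$ and has law $\gamma$ given the past up to time $n$. Maximal couplings can be chosen measurably in the parameters [17, §1.2].

The attempt *fails* at the first time $\sigma=n+1$ at which either $w_n^i\ne\Psi_{z(n),\theta^i(n)}(w_n)$ for some $i$, or $\Gamma_{n+1}>D_0e^{-n-1}$.

By induction, on $\{\sigma>n\}$,
$$\|\theta^i(n)-z(n)\|\le d\,\Pi_n\le D_0de^{-n}\le d_0.$$
So the construction is well defined, and a mismatch at step $n$ has probability at most $2C_*D_0de^{-n}\le e^{-n}/8$. Hence, uniformly in the past,
$$\mathbb P(\sigma<\infty)\le\tfrac12,\qquad\mathbb P(n<\sigma<\infty)\le\mathfrak r(n). \tag{17}$$
If $\sigma=\infty$, then for $t\in[n,n+1]$,
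$$\|\theta^1(t)-\theta^2(t)\|\le2C_*e^{L_n}\Pi_nd=C_*\Gamma_{n+1}d\le e^{-t}. \tag{18}$$

**Step 3: waiting.** Initially, and after each failure, give both solutions the same noise until the first integer time at which both norms are at most $d$. Measure time from the start of this phase, and let $\varrho$ be its duration. We claim that
$$\mathbb P(\varrho>n\mid\text{past})\le CV_0e^{-cn}. \tag{19}$$

Let $a=2C_4/(1-q)$. By Lemma 3(iii), there are an integer $T$ and $p_1>0$ with this property: if $V_n\le a$, then both norms are at most $d$ at time $n+T$ with conditional probability at least $p_1$.

Put $\eta=p_1/(2C_4)$ and $S_k=(1+\eta V_{kT})\mathbf 1_{\varrho>kT}$. By (16),
$$\mathbb E[S_{k+1}\mid\text{past up to }kT]\le\mathbf 1_{\varrho>kT}\big(1-p_1\mathbf 1_{V_{kT}\le a}+\eta qV_{kT}+\eta C_4\big).$$
If $V_{kT}\le a$, the bracket equals $1-p_1/2+\eta qV_{kT}$. Otherwise it is at most $1+\eta\frac{1+q}2V_{kT}$. Since $V_{kT}\ge1$, in both cases the right side is at most $\lambda S_k$ for a fixed $\lambda<1$. This proves (19).

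**Step 4: renewal.** Let $\tau_1<\tau_2<\cdots$ be the starting times of the attempts, with $\tau_{k+1}=\infty$ if attempt $k$ never fails. By (17), $\mathbb P(\tau_{k+1}<\infty)\le2^{-k}$.

At time $\tau_k$ we have $V\le1+2d^2$. So by (16) the conditional mean of $V_{\tau_k+j}$ is bounded uniformly in $j$. Splitting according to the time of failure and using (17) and (19), we obtain
$$\mathbb P(\tau_k<\infty,\ n<\tau_{k+1}-\tau_k<\infty)\le\mathfrak r(n)+Cne^{-cn/2}\le\mathfrak r(n).$$
Let $\tau$ be the last finite $\tau_k$. Then
$$\mathbb P(\tau>n)\le C\,\mathbb EV_0\,e^{-cn/2}+2^{-\lfloor\sqrt n\rfloor}+\sqrt n\,\mathfrak r(\sqrt n/2)\le\mathbb EV_0\cdot\mathfrak r(n).$$
Together with (18), this is the coupling statement.

It follows that
$$|\mathbb E\phi(\theta^1(t))-\mathbb E\phi(\theta^2(t))|\le2\|\phi\|_\infty\mathbb P(\tau>t/2)+e^{-t/2}\operatorname{Lip}\phi.$$
Take $\theta^2$ to be the regular solution from $g\in H^3$, and integrate in $g$ against $\mu$. This gives (2). For a stationary Leray solution, condition on $\theta(0)$ and apply (2) and dominated convergence. Its one-time law is therefore $\mu$. ∎

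## 7. Proof of Theorem 2

Now let $0<\alpha<1$.

### Existence of Markov families

We use the selection theorem of [15, §2], which extends that of [14]. Let $\mathcal C(f)$, $f\in H$, be nonempty convex compact sets of laws on $\Omega=C([0,\infty);H^{-3})$. Suppose that they depend measurably on $f$ and are carried by $H$-valued paths starting from $f$. Suppose also that for each $\mathbf P\in\mathcal C(f)$ and almost every $s$:

* the conditional law of $\theta(s+\cdot)$ given the past belongs almost surely to $\mathcal C(\theta(s))$;
* replacing it by any past-measurable choice from $\mathcal C(\theta(s))$ gives an element of $\mathcal C(f)$.

The theorem then provides a measurable selection with the almost sure Markov property.

Take $\mathcal C(f)$ to be the set of laws of Leray solutions from $f$. The equation expresses $W$ as a nonanticipating function of $\theta$, so $\mathcal C(f)$ is convex. Almost every $s$ is almost surely a restart time. The two listed conditions thus follow from the shift and concatenation properties in Section 2.

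Next, let $\theta_n$ be Leray paths with $\theta_n(0)\to f$ in $H$ and $w_n\to w$ locally uniformly in $H^8$. By the energy inequality and the Aubin–Lions lemma, a subsequence converges in $\Omega\cap L^2_{loc}H$. The limit is a Leray path. Indeed, in the energy inequality we have strong convergence at $s=0$ and at almost every $s$, and weak lower semicontinuity at time $t$ and in the dissipation.

Hence, if $f_n\to f$ and $\mathbf P_n\in\mathcal C(f_n)$, the joint laws of $(\theta,W)$ are tight. Every limit is the law of a Leray solution from $f$, since independence of future noise increments from the past passes to the limit. This gives compactness and upper semicontinuity of $\mathcal C$, and therefore measurability. The same argument applied to Galerkin approximations shows that $\mathcal C(f)$ is nonempty.

### Exact coupling near zero

**Lemma 11.** *Assume (N). There are $d,p_0>0$ such that any two Leray solutions whose data have $H$-norm at most $d$ satisfy*
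$$\|\operatorname{Law}\theta^1(1)-\operatorname{Law}\theta^2(1)\|_{TV}\le1-p_0/2.$$

*Proof.* By (3), there is $\delta>0$ such that for $|w|_X\le\delta$ the regular path from $0$ exists on $[0,1]$ and has $H^3$ norm at most $1$. Call its endpoint $S(w)$. Define
$$\pi(\cdot)=\gamma\{w:|w|_X<\delta,\ S(w)\in\cdot\},\qquad p_0=\pi(H)>0.$$
Choose $r>0$ with $\nu':=2\alpha-1/r>\nu$, and put
$$N(t)=(1-t)^{-r},\qquad\lambda(t)=\kappa N(t)^{2\alpha}.$$

Let $\theta$ be a Leray solution from $f$. We leave $\theta$ unchanged and steer a regular path onto it. Let $z$ be the regular path from $0$ driven by
$$\tilde W=W+\int_0^\cdot h,\qquad h(t)=\lambda(t)P_{N(t)}\big(\theta(t)-z(t)\big).$$
We use this definition until $\varsigma=1\wedge\inf\{t:\|\tilde W(t)\|_8=\delta\}$, and set $h=0$ afterwards. By (4), $z$ is a nonanticipating Lipschitz function of $\tilde W$ up to this time. So Picard iteration on compact subintervals of $[0,1)$ defines a unique adapted $h$.

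Put $\rho=\theta-z$. Splitting into frequencies below and above $N$ shows that
$$\kappa\|\rho\|_\alpha^2+\lambda\|P_N\rho\|^2\ge\lambda\|\rho\|^2.$$
Therefore (5), with $-h$ in place of $h$, gives for $t<\varsigma$
$$\|\rho(t)\|\le C\|f\|\exp\Big(-\int_0^t\lambda\Big)\le C\|f\|e^{-cN(t)^{\nu'}}.$$
By (N) and $\nu'>\nu$,
$$|h(t)|_Q\le C\|f\|\,N(t)^{2\alpha}e^{CN(t)^\nu-cN(t)^{\nu'}}\le C\|f\|.$$
So $\tilde W\in X$. Girsanov's theorem and Pinsker's inequality give $\|\operatorname{Law}\tilde W-\gamma\|_{TV}\le C\|f\|$.

On $\{|\tilde W|_X<\delta\}$ we have $\varsigma=1$, and $\rho(t)\to0$ as $t\to1$. By weak continuity, $\theta(1)=S(\tilde W)$ on this event. Thus, for every Borel set $O\subset H$,
$$\mathbb P(\theta(1)\in O)\ge\pi(O)-C\|f\|.$$
Apply this to $O$ for one solution and to $H\setminus O$ for the other. The total variation distance is at most $1-p_0+2Cd$. Choose $d$ small. ∎

### Conclusion

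We use Harris' theorem in the following form (see [16]). Suppose that a Markov kernel $\mathcal P$ satisfies $\mathcal PV\le qV+C$, with $V\ge0$ and $q<1$. Suppose also that for every $a$ there is $n$ with
$$\sup_{V(f),V(g)\le a}\|\mathcal P^n(f,\cdot)-\mathcal P^n(g,\cdot)\|_{TV}<1.$$
Then $\mathcal P$ has a unique invariant probability measure $\mu$, and $\|\mathcal P^n(f,\cdot)-\mu\|_{TV}\le C(1+V(f))e^{-cn}$.

Fix a Markov family, and take $\mathcal P=\mathcal P_1$ and $V=\|\cdot\|^2$. The drift condition is Lemma 3(ii). By Lemma 3(iii), for every $a$ there are $n$ and $p_1>0$ such that $\mathcal P^n(f,\{\|\cdot\|\le d\})\ge p_1$ whenever $V(f)\le a$. By Lemma 11, the supremum above for $\mathcal P^{n+1}$ is at most $1-p_1^2p_0/2$. So Harris' theorem applies.

It remains to deal with the exceptional times. For each $f$ and almost every $s$,
$$\mathcal P_{s+t}(f,\cdot)=\mathcal P_s(f,\cdot)\mathcal P_t\qquad\text{for all }t\ge0. \tag{20}$$
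For almost every $s\in(0,1)$ this holds at all the times $s+n$, so $\mathcal P_{s+n}(f,\cdot)=\mathcal P_s(f,\cdot)\mathcal P^n$. Together with Lemma 3(ii), this proves the estimate of Theorem 2 for almost every time.

Fix $t$. Let $s\to\infty$ in (20) through values for which the estimate holds at both $s$ and $s+t$. We obtain $\mu\mathcal P_t=\mu$. Uniqueness of $\mu$ follows from its uniqueness for $\mathcal P_1$.

Finally, given any $t\ge1$, choose $s\in[t-1,t]$ at which both (20) and the estimate hold. Then
$$\|\mathcal P_t(f,\cdot)-\mu\|_{TV}\le\|\mathcal P_s(f,\cdot)-\mu\|_{TV}\le C(1+\|f\|^2)e^{-ct}.$$
For $t<1$ the estimate is trivial. ∎
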